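# Exterior integrability at any anisotropy and rank: exponential form of the $R$-matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prosen, Ilievski and Popkov showed that the $R$-matrix behind the steady state of the boundary-driven $XXX$ chain is an exponential $\exp(yH(x))$, where $x$ and $y$ are the mean and the difference of two complex spins. We prove that this is the simplest case of the formula $R=W(x-u)\,e^{yK}\,W(x+u)^{-1}$, with $W$ an explicit matrix function of one variable and $K$ a constant operator. The formula holds for every spectral parameter $u$, for quantum affine algebras and Yangians, at every special node of an affine Dynkin diagram. We also prove the Yang–Baxter equation and determine the spectrum, Jordan form and exact singular set of the generator. For the $XXZ$ chain we give the generator in closed form, roots of unity included.

## 1. Introduction

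In the quantum inverse scattering method, commuting operators arise from an $R$-matrix that exchanges two auxiliary spaces. Open quantum chains lead naturally to infinite-dimensional auxiliary spaces. The nonequilibrium steady state of the boundary-driven Heisenberg chain has the form $SS^\dagger$, and the Cholesky factor $S$ is a matrix product over a Verma module whose complex spin is set by the coupling to the baths [2, 3]. Chains with higher-rank symmetry lead to generalized Verma modules [4].

Prosen, Ilievski and Popkov [1] explained why the factors $S$ of the isotropic chain commute. Their main theorem states that the $RLL$ relation for spins $x\pm y/2$ is solved by

$$R=\exp\big(yH(x)\big),\qquad x\notin\tfrac12\mathbb Z_{\ge0},\quad y\in\mathbb C, \tag{1.1}$$

with an explicit generator $H(x)$. The proof uses binomial identities specific to undeformed $\mathfrak{sl}(2)$. An anisotropic version was anticipated there, and the Yang–Baxter equation was stated without proof.

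Much is now known about $R$-matrices with complex weights. There are factorizations [5, 6], hypergeometric matrix elements in type $A$ [7, 8, 9], and general constructions for asymptotic modules [10]. To our knowledge, however, the one-parameter group (1.1) has been established only in the original setting [1, 11].

In this paper we prove

$$R=W(x-u)\,e^{yK}\,W(x+u)^{-1}. \tag{1.2}$$

Here $2u$ is the difference of the spectral parameters, so (1.1) corresponds to $u=0$. The formula covers the trigonometric and rational cases in types $A$, $B$, $C$, $D$, $E_6$ and $E_7$, and two twisted series. It rests on one observation: changing $y$ only rescales or shifts the operators that create excitations in the product of two auxiliary spaces.

Section 2 introduces the auxiliary spaces and the operators $W$ and $K$. Section 3 states and proves the theorem. Section 4 derives its consequences and treats the $XXZ$ chain, and Section 5 compares it with earlier work. Explicit formulas and two verifications are placed in the appendices.

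## 2. Exterior integrability and its auxiliary spaces

Put $q^z=e^{\eta z}$ and $[z]=\sinh(\eta z)/\sinh\eta$, with $[z]=z$ at $\eta=0$. For the $XXZ$ chain with anisotropy $\cosh\eta$, the auxiliary space has a basis $|0\rangle,|1\rangle,\dots$, on which

$$f|k\rangle=[k+1]\,|k+1\rangle,\qquad e|k+1\rangle=[2\lambda-k]\,|k\rangle,\qquad S^{\rm z}|k\rangle=(\lambda-k)|k\rangle,$$

and $e|0\rangle=0$. The Lax operator is

$$L(\lambda,u)=\begin{pmatrix}[u-S^{\rm z}]&e\\ f&[u+S^{\rm z}]\end{pmatrix}. \tag{2.1}$$

As in [1], $\otimes_{\rm s}$ is a tensor product in the spin space and an operator product in the auxiliary space, and $\otimes_{\rm a}$ is the reverse. Up to normalization and diagonal factors, the Cholesky factor is $S(\lambda,u)=\langle0|L(\lambda,u)^{\otimes_{\rm s}n}|0\rangle$, with $u$ fixed and $\lambda$ determined by the dissipation [3]. The Lax operator of [1] is $-\sigma^{\rm z}L(\lambda,0)$ at $\eta=0$. We seek solutions of

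$$R\,\big(L(\lambda,u_1)\otimes_{\rm a}L(\mu,u_2)\big)=\big(L(\mu,u_2)\otimes_{\rm a}L(\lambda,u_1)\big)\,R. \tag{2.2}$$

### 2.1. Auxiliary spaces of arbitrary rank

Take an affine Dynkin diagram with nodes $0,\dots,r$, and let $\mathfrak g$ be the simple Lie algebra obtained by deleting node $0$. Fix a *special* node $p\neq0$, that is, one exchanged with $0$ by a diagram automorphism. The possibilities are:

| type | $A_r^{(1)}$ | $B_r^{(1)}$ | $C_r^{(1)}$ | $D_r^{(1)}$ | $E_6^{(1)}$ | $E_7^{(1)}$ | $A_{2r-1}^{(2)}$ | $D_{r+1}^{(2)}$ |
|---|---|---|---|---|---|---|---|---|
| $p$ | any | $1$ | $r$ | $1,r-1,r$ | two nodes | one node | $1$ | $r$ |

The nodes other than $0$ and $p$ are called *Levi nodes*. Normalize $(\alpha_0,\alpha_0)=(\alpha_p,\alpha_p)=2$. Then $\alpha_0=\delta-\theta$, where $\theta$ is a root of $\mathfrak g$ that contains $\alpha_p$ exactly once. We treat two cases in parallel.

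*Trigonometric case: $q$ is not a root of unity.* Let $U$ be the quantum affine algebra with generators $e_j,f_j,t_j^{\pm1}$, where $t_j^2$ is the usual Cartan generator. We use Jimbo's coproduct [12]:

$$\Delta e_j=e_j\otimes t_j^{-1}+t_j\otimes e_j,\qquad \Delta f_j=f_j\otimes t_j^{-1}+t_j\otimes f_j,\qquad \Delta t_j=t_j\otimes t_j .$$

Let $U_0=U_q(\mathfrak g)$, and let $U^-$ be generated by $f_1,\dots,f_r$. Put $V=U^-/\sum_{j\ \rm Levi}U^-f_j$, and let $v$ be the class of $1$.

*Rational case: $\eta=0$ and the diagram is untwisted.* Write $\mathfrak g=\mathfrak n\oplus\mathfrak l\oplus\mathfrak n^+$, where $\mathfrak l$ is the Levi subalgebra and $\mathfrak n$ is spanned by the negative root vectors $g_i$ that involve $\alpha_p$. The algebra $\mathfrak n$ is abelian. Put $V=U(\mathfrak n)=\mathbb C[g_1,g_2,\dots]$ and $v=1$.

In both cases $V=\bigoplus_n V_n$ is graded by the operator $N$ that counts occurrences of $\alpha_p$. For every $\lambda\in\mathbb C$, it carries the parabolic Verma module of highest weight $2\lambda\varpi_p$. Let $(\cdot,\cdot)_\lambda$ be its Shapovalov form, with $(v,v)_\lambda=1$, and let $G_\lambda:V\to V^*$ be the corresponding map to the graded dual. Define

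$$\Sigma=\{\lambda\in\mathbb C:\ G_\lambda\text{ is not invertible}\}.$$

For an integer $2\lambda=k\ge0$, the module $V$ agrees in degrees $\le k$ with the finite-dimensional irreducible module. Hence each $V_n$ is finite-dimensional, $\det G_\lambda|_{V_n}$ is a nonzero entire function of $\lambda$, and $\Sigma$ is countable. For $\mathfrak{sl}(2)$ at $\eta=0$ one has $\Sigma=\frac12\mathbb Z_{\ge0}$.

In the rational case, define $V(\lambda,u)$ by letting the Yangian generators act as $J(g)=ug$ for $g\in\mathfrak g$. On tensor products they act by

$$\Delta J(g)=J(g)\otimes1+1\otimes J(g)+\tfrac12[g\otimes1,\Omega],$$

where $\Omega$ is the Casimir tensor. The Yangian relations hold for integer $2\lambda\ge0$ by Drinfeld's theorem [13], and hence for all $\lambda$ by polynomiality.

The trigonometric counterpart is proved in Appendix B.

**Proposition.** *The parabolic Verma module extends to a family of $U$-modules $V(\lambda,u)$, entire in $\lambda$ and $u$, with the following properties.*

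- *(a) The parameter $u$ multiplies $e_0,e_p$ by $q^u$ and $f_0,f_p$ by $q^{-u}$.*
- *(b) The Levi generators and the operators $\bar f_p=q^uf_p$, $\bar e_0=q^{-u}e_0$, $\bar t_p=q^{-\lambda}t_p$, $\bar t_0=q^{\lambda}t_0$ do not depend on $\lambda$ or $u$. Moreover $\bar t_pv=\bar t_0v=v$, $f_0v=0$, and $\bar e_0$ raises the degree by one.*
- *(c) The words in $\bar e_0$ and the Levi $e_j$, applied to $v$, span $V$.*
- *(d) The form $(\cdot,\cdot)_\lambda$ pairs $V(\lambda,u)$ with $V(\lambda,-u)$ so that $e_j$ is adjoint to $f_j$ for $j=0,\dots,r$.*

Property (d) also holds in the rational case, where the adjoint of $J(g)$ is $-J(g^\dagger)$. In both cases taking adjoints is compatible with the coproduct. Thus the product of the forms pairs tensor products, with the factors in the same order.

An *intertwiner* is a linear map commuting with all the generators. A *Lax operator* is a matrix with entries in the algebra such that $\Delta L=L\otimes_{\rm a}L$. The universal $R$-matrix supplies one for each finite-dimensional spin space, if formal series and fractional powers of the $t_j$ are allowed. A weight-preserving intertwiner

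$$V(\lambda,u_1)\otimes V(\mu,u_2)\longrightarrow V(\mu,u_2)\otimes V(\lambda,u_1) \tag{2.3}$$

solves (2.2) for every Lax operator. For (2.1), this is checked directly in Appendix C.

### 2.2. Ice rule and creation operators

On $V(\lambda_1,u_1)\otimes V(\lambda_2,u_2)$ introduce the parameters

$$2z=\lambda_1+\lambda_2+u_1-u_2,\qquad 2s=\lambda_2-\lambda_1+u_1+u_2 . \tag{2.4}$$

In the trigonometric case the Levi generators act independently of all parameters. By (a) and (b),

$$\begin{aligned}
f_p&=q^{-s}\big(q^{-z}\,\bar f_p\otimes\bar t_p^{-1}+q^{z}\,\bar t_p\otimes\bar f_p\big),\\
e_0&=q^{s}\big(q^{z}\,\bar e_0\otimes\bar t_0^{-1}+q^{-z}\,\bar t_0\otimes\bar e_0\big).
\end{aligned} \tag{2.5}$$

In the rational case let $g\in\mathfrak n$, and let $\Omega_{\mathfrak l}$ be the $\mathfrak l\otimes\mathfrak l$ part of $\Omega$. Invariance of $\Omega$ and commutativity of $\mathfrak n$ give $[g\otimes1,\Omega]=[g\otimes1-1\otimes g,\Omega_{\mathfrak l}]$. An element $h\in\mathfrak l$ acts on $V$ as $\operatorname{ad}h+2\lambda\varpi_p(h)$. Therefore

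$$J(g)=s\,(g\otimes1+1\otimes g)+z\,(g\otimes1-1\otimes g)+C_g, \tag{2.6}$$

where $C_g$ is independent of the parameters and annihilates $v\otimes v$.

We now choose two families of words, $F_\alpha$ and $E_\beta$.

- In the trigonometric case, choose words $F_\alpha$ in $f_1,\dots,f_r$ and words $E_\beta$ in $e_0$ and the Levi $e_j$. Choose them so that, at $u=0$, the vectors $v_\alpha=F_\alpha v$ form a basis of $V$, and so do the vectors $v'_\beta=E_\beta v$.
- In the rational case, let $F_\alpha=g_1^{\alpha_1}g_2^{\alpha_2}\cdots$ and $E_\beta=J(g_1)^{\beta_1}J(g_2)^{\beta_2}\cdots$. Put $v_\alpha=F_\alpha v$ and $v'_\beta=F_\beta v$.

Letting these words act on the tensor product defines an operator on $V\otimes V$:

$$W(z,s):\ v_\alpha\otimes v'_\beta\longmapsto F_\alpha E_\beta\,(v\otimes v),\qquad W(z):=W(z,0). \tag{2.7}$$

It depends on the four parameters only through $z$ and $s$, and it is entire in them. It obeys the *ice rule*: it preserves the total degree $N_1+N_2$. All exponentials and inverses below are therefore taken in finite-dimensional blocks.

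The dependence on $s$ is elementary:

$$W(z,s)=W(z)\,e^{sK},\qquad
K=\begin{cases}\eta\,(N_2-N_1)&\text{(trigonometric)},\\[2pt] \sum_i g_i\otimes\partial/\partial g_i&\text{(rational)}.\end{cases} \tag{2.8}$$

In the trigonometric case this is immediate from (2.5). In the rational case, (2.6) shows that $s$ shifts $J(g_i)$ by $sg_i$. The $g_i$ commute with one another and with all $J(g_k)$, because $[g,J(g')]=J([g,g'])$. So the binomial theorem gives (2.8).

## 3. The exterior $R$-matrix

**Theorem.** *Let $p$ be any special node, in the trigonometric or the rational case. For $\lambda,\mu,u_1,u_2\in\mathbb C$, put $x=(\lambda+\mu)/2$, $y=\lambda-\mu$ and $u=(u_1-u_2)/2$.*

*(i) The operator $W(z)$ is invertible if and only if $z\notin\Sigma$.*

*(ii) If $x+u\notin\Sigma$, there is exactly one intertwiner (2.3) that fixes $v\otimes v$, namely*

$$R=W(x-u)\,e^{yK}\,W(x+u)^{-1}. \tag{3.1}$$

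*In particular, for $u_1=u_2$, $x\notin\Sigma$ and every $y\in\mathbb C$,*

$$R=\exp\big(yH(x)\big),\qquad H(x)=W(x)\,K\,W(x)^{-1}. \tag{3.2}$$

*(iii) Let $R_{ij}$ be the operator (3.1) for the pair $V(\lambda_i,u_i)$, $V(\lambda_j,u_j)$. Whenever $R_{12},R_{13},R_{23}$ are defined by (ii),*

$$(1\otimes R_{12})(R_{13}\otimes1)(1\otimes R_{23})=(R_{23}\otimes1)(1\otimes R_{13})(R_{12}\otimes1). \tag{3.3}$$

**Proof.** Lemma 2 below shows that $W(z)$ is invertible for $z\notin\Sigma$.

Let $x+u\notin\Sigma$. By (2.4), the source of (2.3) has parameters $(x+u,s)$, with $s=(u_1+u_2-y)/2$. The target has parameters $(x-u,s+y)$. An intertwiner that fixes $v\otimes v$ commutes with the words in (2.7), so

$$R\,W(x+u,s)=W(x-u,s+y).$$

By (2.8) this forces (3.1), which proves uniqueness.

Lemma 1 provides such an intertwiner when, in addition, $\mu\notin\Sigma$. For fixed $x,u_1,u_2$, this excludes only countably many $y$. The right side of (3.1) and all the generators are entire in $y$. Hence (3.1) is an intertwiner for every $y$, and (ii) follows.

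To finish (i), let $G_z$ be singular on $V_n$. Take $u=0$, fix $\mu\notin\Sigma$, and let $x\to z$ through points outside $\Sigma$. By (3.6) below, $R$ has a block $G_x^{-1}G_\mu|_{V_n}$, whose determinant tends to infinity. By (3.1), $W(z)$ cannot then be invertible.

Part (iii) is Lemma 3. ∎

### 3.1. Splitting and merging

Label a module by its two *endpoints*:

$$V[b,a]=V\big(\tfrac{a-b}2,\tfrac{a+b}2\big).$$

For the product $V[b,a]\otimes V[d,c]$, formula (2.4) gives $z=(a-d)/2$.

**Lemma 1.** *For all $a,b,c$ there is an intertwiner*

$$\iota:V[b,a]\to V[b,c]\otimes V[c,a],$$

*independent of $a,b,c$ as a linear map. If $(a-b)/2\notin\Sigma$, there is also an intertwiner*

$$\pi:V[c,a]\otimes V[b,c]\to V[b,a].$$

*Both preserve weights and send vacuum to vacuum. Consequently there are intertwiners*

$$\begin{aligned}
\tau&=(1\otimes\pi)(\iota\otimes1):\ V[b,a]\otimes V[d,c]\to V[b,c]\otimes V[d,a],\\
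\bar\tau&=(\pi\otimes1)(1\otimes\iota):\ V[b,c]\otimes V[d,a]\to V[d,c]\otimes V[b,a],
\end{aligned} \tag{3.4}$$

*defined for $(a-d)/2\notin\Sigma$ and for $(c-d)/2\notin\Sigma$ respectively. Their product $\bar\tau\tau$ is an intertwiner (2.3) that fixes $v\otimes v$.*

**Proof.** On $V[b,c]\otimes V[c,a]$ we have $z=0$ and $s=(a+b)/2$, which is the spectral parameter of $V[b,a]$. The vector $v\otimes v$ satisfies the defining relations of the highest vector of $V[b,a]$. So $\iota(Fv)=F(v\otimes v)$ defines an intertwiner for $U_0$, or for $\mathfrak g$ in the rational case.

By (2.5) at $z=0$, or by the ordinary coproduct of $\mathfrak g$, this map does not depend on the parameters. The components of $\iota w$ in $V\otimes v$ and $v\otimes V$ are $w\otimes v$ and $v\otimes w$. In particular $\iota w=w\otimes v+v\otimes w$ for $w\in V_1$.

In the trigonometric case, (2.5) now gives $e_0(v\otimes v)=\iota(e_0v)$. Since $e_0$ commutes with $U^-$, it follows that $\iota$ commutes with $e_0$. It also commutes with $t_0$. The operator $f_0\iota-\iota f_0$ therefore kills $v$ and commutes with $e_0$ and the Levi $e_j$. By (c), it vanishes.

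In the rational case put $Y(g)=J(g)\iota-\iota J(g)$. For $g\in\mathfrak n$, this operator commutes with $\mathfrak n$ and kills $v$ by (2.6), so it vanishes. The map $g\mapsto Y(g)$ is $\mathfrak g$-equivariant and $\mathfrak g$ is simple. Hence $Y=0$.

Next define $\pi$ by $(\pi\xi,w)=(\xi,\iota w)$, where $\iota$ is regarded as the intertwiner $V[-a,-b]\to V[-a,-c]\otimes V[-c,-b]$. Explicitly,

$$\pi=G_{(a-b)/2}^{-1}\;\iota^{T}\,\big(G_{(a-c)/2}\otimes G_{(c-b)/2}\big). \tag{3.5}$$

By (d), $\pi$ is an intertwiner. The map $\tau$ passes through $V[b,c]\otimes V[c,a]\otimes V[d,c]$, and $\bar\tau$ passes through $V[b,c]\otimes V[d,b]\otimes V[b,a]$. This gives (3.4). ∎

The extreme components of $\iota$ also give $\tau(v\otimes w)=v\otimes G^{-1}_{(a-d)/2}G_{(c-d)/2}\,w$. Likewise, the component of $\bar\tau(v\otimes w)$ in $v\otimes V$ is $v\otimes w$. In the notation of the theorem,

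$$\text{the block of }\bar\tau\tau\text{ from }v\otimes V\text{ to }v\otimes V\text{ equals }G_{x+u}^{-1}G_\mu . \tag{3.6}$$

### 3.2. Completeness of the creation operators

**Lemma 2.** *If $z\notin\Sigma$, then $W(z)$ is invertible. In particular, $v\otimes v$ generates any product of two modules whose parameter $z$ lies outside $\Sigma$.*

**Proof.** We first show that $\det W(z)$ is not identically zero in any degree.

In the trigonometric case, $q^{z(N_1+N_2)}W(z)$ is a polynomial in $q^{2z}$. Its constant term is obtained by replacing $f_p$ with $\bar f_p\otimes\bar t_p^{-1}$ and $e_0$ with $\bar t_0\otimes\bar e_0$. After this replacement, $E_\beta(v\otimes v)=v\otimes v'_\beta$. Moreover, $F_\alpha(v\otimes v'_\beta)$ is a nonzero multiple of $v_\alpha\otimes v'_\beta$, plus terms whose first factor comes from a shorter word. The constant term is therefore triangular and invertible.

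In the rational case, $z^{-1}J(g)\to g\otimes1-1\otimes g$ as $z\to\infty$. The monomials in $g_i\otimes1+1\otimes g_i$ and $g_i\otimes1-1\otimes g_i$ form a basis of $V\otimes V$. So $W(z)$ is invertible in each degree for large $z$.

In either case there is some $z'$ for which $W(z')$ is invertible in all degrees. Given $z\notin\Sigma$, choose endpoints with $a-d=2z$ and $c-d=2z'$. Then $\tau$ is defined. Its source has first parameter $z$, and its target has first parameter $z'$. Hence

$$\tau\,W(z,s)=W(z',s')$$

for suitable $s,s'$. The right side is injective, so $W(z,s)$ is injective. It is then bijective in each finite-dimensional block. ∎

### 3.3. The Yang–Baxter equation

**Lemma 3.** *Equation (3.3) holds.*

**Proof.** In each degree, both sides are continuous wherever they are defined. We may therefore assume that no half-difference of two of the six endpoints lies in $\Sigma$.

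Let $X$ be the third module. Let $M$ be a tensor product of modules whose endpoints are taken from the first two. Write $c_M:M\otimes X\to X\otimes M$ for the product of $R$-matrices that carries $X$ to the left. We claim that

$$c_{M'}(\phi\otimes1)=(1\otimes\phi)\,c_M \tag{3.7}$$

when $\phi:M\to M'$ is $\iota$ or $\pi$. Both sides are degree-preserving intertwiners, and they agree on the vacuum.

For $\phi=\iota$, their source is a product of two modules. It is generated by the vacuum by Lemma 2, so the two sides agree.

For $\phi=\pi$, their target is a product of two modules. The image of their difference is a submodule with no component of degree zero. By (d), this submodule is orthogonal to everything generated by the vacuum of the paired product. By Lemma 2, that is the whole space. The pairing is nondegenerate, so the difference vanishes.

Equation (3.7) is preserved under composition and under tensoring $\phi$ with an identity map. It therefore holds for $\tau$, for $\bar\tau$, and for $R_{12}=\bar\tau\tau$. The last case is (3.3). ∎

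## 4. Properties of the exterior structures

### 4.1. Properties of the $R$-matrix

Write $R(x,y,u)$ for the operator (3.1), and put $\nu_k=\dim V_k$, with $\nu_{-1}=0$.

1. *Reduction to equal spins.* For every spectral parameter with $x+u\notin\Sigma$,
$$R(x,y,u)=R(x,0,u)\,\exp\big(yH(x+u)\big).$$
Also $R(x,0,0)=1$, and $R(x,-y,-u)R(x,y,u)=1$ when both factors are defined.

2. *Spectrum.* In the trigonometric case $H(x)$ is diagonalizable, and its spectrum does not depend on $x$. In total degree $\alpha$, the eigenvalues are $\eta(\alpha-2k)$ for $0\le k\le\alpha$, with multiplicities $\nu_k\nu_{\alpha-k}$. The vectors in (2.7), at $z=x$, form an eigenbasis.

3. *Jordan form.* In the rational case $K$, $\sum_i\partial/\partial g_i\otimes g_i$ and $N_1-N_2$ form an $\mathfrak{sl}(2)$ triple. Hence $H(x)$ is nilpotent in each degree $\alpha$. For $0\le k\le\alpha/2$ it has exactly
$$\nu_k\nu_{\alpha-k}-\nu_{k-1}\nu_{\alpha-k+1}$$
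Jordan blocks of size $\alpha-2k+1$. For $\mathfrak{sl}(2)$ this is a single block, as stated in [1].

4. *The excluded set is optimal.* Differentiating (3.6) in $y$ shows that $H(x)$ has the block $-\frac12G_x^{-1}\partial_xG_x$. Its trace on $V_n$ is $-\frac12\partial_x\log\det G_x|_{V_n}$. So $H$ has a pole at every point of $\Sigma$.

5. *Equal spectral parameters are needed for a pure exponential.* In degree one, (2.5) and (2.6) show that $\det W(z)$ is a constant multiple of $[2z]^{\nu_1}$. Thus
$$\det R=\big([2x-2u]/[2x+2u]\big)^{\nu_1}$$
in that degree, whatever bases are chosen in the two modules. Along a line $u=\kappa y$ with $\kappa\ne0$, this determinant has zeros for generic $x$. Hence $R$ is not of the form $\exp(yH)$ on any such line.

6. *Commuting factors.* By the ice rule, $R$ fixes both the vacuum and the dual vacuum. As in [1], (2.2) then gives $[S(\lambda,u_1),S(\mu,u_2)]=0$ for every Lax operator. The restriction $x+u\notin\Sigma$ is removed by continuity.

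### 4.2. The anisotropic $XXZ$ chain

Let $[j]!=[1]\cdots[j]$ and $\binom{a}{j}_q=[a][a-1]\cdots[a-j+1]/[j]!$. Define

$$\psi_k=\sum_{m=0}^{k-1}\eta\coth\eta(2x-m),\qquad
A_{l,j}=\frac{\eta}{\sinh\eta}\binom{l+j}{j}_{\!q}\frac{(-1)^{j-1}\,[j-1]!}{\prod_{m=l}^{l+j-1}[2x-m]},$$

and

$$H(x)|k,l\rangle=(\psi_k-\psi_l)|k,l\rangle+\sum_{j=1}^{k}A_{l,j}\,|k-j,l+j\rangle-\sum_{j=1}^{l}A_{k,j}\,|k+j,l-j\rangle . \tag{4.1}$$

At $\eta=0$ these expressions are understood as limits.

**Corollary.** *Suppose that $\sinh\eta\neq0$ or $\eta=0$, and that $[2x-m]\ne0$ for all integers $m\ge0$. Then, for every $y$, the operator $\exp(yH(x))$ given by (4.1) solves (2.2) for the Lax operator (2.1) with $u_1=u_2$. These operators satisfy (3.3). For $\eta\ne0$, the eigenvalues of $H(x)$ in degree $\alpha$ are $\alpha\eta,(\alpha-2)\eta,\dots,-\alpha\eta$.*

**Proof.** If $q$ is not a root of unity, this is the theorem for $A_1^{(1)}$, combined with Appendices A and C.

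In a fixed degree, (2.2), (3.3) and the formula for the characteristic polynomial involve only finitely many matrix elements. These are holomorphic near every admissible $(\eta,x)$, because $\binom{l+j}{j}_q$ is a Laurent polynomial in $q$. The remaining cases follow by continuity. ∎

At $\eta=0$, replacing $L$ by $-\sigma^{\rm z}L$ conjugates $R$ by $(-1)^{N_1}$. This conjugation turns (4.1) into the compact form of the generator given in [1]. The corollary thus contains the theorem of [1].

## 5. Discussion

### 5.1. Relation to earlier work

The closest result is the theorem of [1], whose appendix also records a Jordan-type decomposition of its generator.

The idea of exchanging two modules in two steps, one endpoint at a time, is due to Derkachov and collaborators [5, 6]. For $U_q(\widehat{\mathfrak{sl}}_n)$ and $p=1$, the two triangular factors were computed in [8, 9]. Lemma 1 is a construction of such factors that works for every special node. In rank one, a formula of the same shape as (3.1) can also be extracted formally from the four-factor formula of [5], although those factors do not act separately on the Verma modules.

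For integer weights, spectral decompositions are available from the tensor product graph method [14]. For complex weights in general untwisted type, Zhang [10] studies $R$-matrices and their unitriangular factors by means of Theta series.

We have borrowed two further ideas. Continuation from integer to complex weights is used in [8, 9], and a related limit construction appears in [15]. The realization of $e_0$ as multiplication by a root vector appears, for prefundamental modules, in [16].

The new results are formula (3.1) for all special nodes, the resulting one-parameter group, and the complete spectral description of its generator.

### 5.2. Conclusion

The exponential found in [1] does not depend on isotropy or on rank one. It follows from (2.5) and (2.6), where the difference of the weights enters only through $s$. The nilpotent generator of the isotropic chain is the limit of a generator with equidistant spectrum.

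Roots of unity are treated here only for the $XXZ$ chain. At nonspecial nodes, the Kirillov–Reshetikhin modules are in general reducible under $U_0$, and our argument does not apply. We do not claim that every commuting family obtained here is the Cholesky factor of a Lindblad steady state. Nor do we address the diagonalization of $SS^\dagger$ proposed in [1].

## Appendix A. Explicit forms of the generator

*Fusion form.* Take $a=-b=x+y/2$ and $c=-d=x-y/2$ in (3.4). At $y=0$, both $\tau$ and $\bar\tau$ equal the identity, by Lemma 2. Therefore

$$H(x)=\partial_y(\tau+\bar\tau)\big|_{y=0}. \tag{A.1}$$

*Compact form for $\mathfrak{sl}(2)$.* The basis $|k\rangle$ is orthogonal, with $(|k\rangle,|k\rangle)_\lambda=\binom{2\lambda}{k}_q$. Induction using (2.5) and $q^{l}[k]+q^{-k}[l]=[k+l]$ gives $\iota|n\rangle=\sum_{k+l=n}|k,l\rangle$. By (3.5),

$$\begin{aligned}
\tau|k,l\rangle&=\sum_{j=0}^{k}\binom{y}{j}_{\!q}\binom{2x-y}{l}_{\!q}\binom{2x}{l+j}_{\!q}^{-1}|k-j,l+j\rangle,\\
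\bar\tau|k,l\rangle&=\sum_{j=0}^{l}\binom{-y}{j}_{\!q}\binom{2x}{k}_{\!q}\binom{2x-y}{k+j}_{\!q}^{-1}|k+j,l-j\rangle .
\end{aligned}$$

For $j\ge1$, the derivative of $\binom yj_q$ at $y=0$ is $(-1)^{j-1}\eta/([j]\sinh\eta)$. The terms with $j=0$ contribute $\psi_k-\psi_l$. Hence (A.1) gives (4.1).

*Residue form in the rational case.* Let $\rho$ be the rank of the Hermitian symmetric space attached to $p$, and let $\gamma$ be its characteristic multiplicity. In type $A_r$, these are $\rho=\min(p,r+1-p)$ and $\gamma=2$.

By [17], $V$ is the multiplicity-free sum of irreducible $\mathfrak l$-modules $V_{\mathbf m}$, indexed by $m_1\ge\dots\ge m_\rho\ge0$. On $V_{\mathbf m}$, the Shapovalov form is a fixed nondegenerate form multiplied by

$$\prod_{i=1}^{\rho}\prod_{k=0}^{m_i-1}\big(2\lambda+\tfrac{\gamma}{2}(i-1)-k\big).$$

The space $V\otimes V$ is free over the diagonal $U(\mathfrak n)$, with generating subspace $v\otimes V$. Let $h(x)$ be the operator that commutes with $\mathfrak n$ and acts on $v\otimes V_{\mathbf m}$ by

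$$\sum_{i=1}^{\rho}\sum_{k=0}^{m_i-1}\frac1{2x+\frac\gamma2(i-1)-k}.$$

Both $\tau$ and $\bar\tau$ commute with $\mathfrak n$. With $\mu=x-y/2$, they satisfy $\tau(v\otimes w)=v\otimes G_x^{-1}G_\mu w$ and $\bar\tau(w\otimes v)=G_\mu^{-1}G_xw\otimes v$. If $P$ denotes the exchange of the two factors, (A.1) gives

$$H(x)=P\,h(x)\,P-h(x).$$

## Appendix B. Construction of the modules $V(\lambda,u)$

We use the following known result [18, 19]. If $p$ is special and $q$ is not a root of unity, then for each integer $k\ge1$ the irreducible $U_0$-module $M_k$ of highest weight $k\varpi_p$ extends to a $U$-module. This is the Kirillov–Reshetikhin module. On it, $t_0$ acts on vectors of weight $\omega$ by $q^{-(\theta,\omega)/2}$.

Recall that $M_k$ and $V$ agree in degrees $\le k$. Since $\theta$ contains $\alpha_p$ once, the weight space of $V$ at depth $\theta$ is one-dimensional and lies in $V_1$. Let $v_\theta$ span it.

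The vector $v_\theta$ is obtained from $f_pv$ by Levi generators, which do not depend on $\lambda$. So $(v_\theta,v_\theta)_\lambda$ is a fixed nonzero multiple of $(f_pv,f_pv)_\lambda=[2\lambda]$. Normalize $v_\theta$ so that this multiple is $1$.

*The operator $e_0$.* In $M_k$ we have $f_0v=0$ for weight reasons, and hence $f_0e_0v=[k]v\neq0$. Rescale $e_0$ and $f_0$ inversely so that $e_0v=v_\theta$. Since $e_0$ commutes with $U^-$,

$$e_0Fv=Fv_\theta\qquad(F\in U^-).$$

This holds for every $k$. It therefore defines an operator $\bar e_0$ on $V$ that does not depend on the weight.

*Property (c).* Let $U'$ be the subalgebra obtained by omitting node $p$. The diagram automorphism identifies $U'$ with $U_0$. Under this identification, $v\in M_k$ is a lowest weight vector of weight $-k\varpi_p$. So $U'v$ is the dual of the $U_0$-module $M_k$, and it has the same dimension. Thus $U'v=M_k$, and $M_k$ is spanned by words in $e_0$ and the Levi $e_j$ applied to $v$. Taking $k$ large proves (c).

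*The operator $f_0$.* On the basis $E_\beta v$ we have $f_0E_\beta v=[f_0,E_\beta]v$. The relations of $U$ express the right side as a Laurent polynomial in $q^\lambda$, where $2\lambda=k$. Use this expression to define $f_0$ for every $\lambda$.

In a fixed degree, each defining relation of $U$ is now a Laurent polynomial identity in $q^\lambda$. It holds for all large integers $2\lambda$, and hence identically. This constructs $V(\lambda,0)$. Twisting by the automorphism in (a) gives $V(\lambda,u)$, and (b) holds by construction.

*Property (d).* By (a), it suffices to take $u=0$. By continuity, we may assume $\lambda\notin\Sigma$. Only node $0$ needs checking.

The adjoint $f_0^\dagger$ commutes with $U^-$ and has weight $-\theta$. Hence $f_0^\dagger=\kappa\,\bar e_0$ for some scalar $\kappa$. Finally,

$$\kappa\,(v_\theta,v_\theta)_\lambda=(v,f_0e_0v)_\lambda=[2\lambda],$$

so $\kappa=1$. ∎

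## Appendix C. Verification of the $RLL$ relation for the $XXZ$ chain

For $A_1^{(1)}$, the module $V(\lambda,u)$ is given by

$$e_1=q^ue,\quad f_1=q^{-u}f,\quad e_0=q^uf,\quad f_0=q^{-u}e,\quad t_1=t_0^{-1}=q^{S^{\rm z}}.$$

Put $\Lambda=L(\lambda,u_1)\otimes_{\rm a}L(\mu,u_2)$, $\zeta=q^{u_1+u_2}$ and $T=t_1\otimes t_1$. With the generators acting on the tensor product,

$$(q-q^{-1})\Lambda_{21}=\zeta f_1-\zeta^{-1}e_0,\qquad (q-q^{-1})\Lambda_{12}=\zeta f_0-\zeta^{-1}e_1 .$$

For the diagonal entries $\Lambda_+=\Lambda_{22}$ and $\Lambda_-=\Lambda_{11}$, use

$$fe=[\lambda][\lambda+1]-[S^{\rm z}][S^{\rm z}+1],\qquad ef=[\lambda][\lambda+1]-[S^{\rm z}][S^{\rm z}-1].$$

Expanding the coproducts gives

$$q^{\pm1}e_0e_1-q^{\mp1}e_1e_0=\pm(q^2-q^{-2})\,\zeta\,T^{\pm1}\Big(\Lambda_\pm-\frac{\zeta^{\pm1}T+\zeta^{\mp1}T^{-1}}{(q-q^{-1})^2}\Big)+q^{2u_1}c_\pm(\lambda)+q^{2u_2}c_\pm(\mu),$$

where $c_\pm$ are scalar functions. Thus each entry of $\Lambda$ is an element of $U$ whose coefficients are symmetric under $(\lambda,u_1)\leftrightarrow(\mu,u_2)$. Every intertwiner (2.3) therefore satisfies (2.2).
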